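\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Dscr}{\mathscr D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\title{Bernstein--Sato roots from log minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a regular function on a smooth complex variety. We show that a
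divisor on a log minimal model of $f$ gives a root of the Bernstein--Sato
polynomial as soon as a canonical relative logarithmic one-form has a
suitable zero on it. In particular, on a log resolution with nef log
canonical divisor, the candidate pole of every divisor that appears in
A'Campo's formula is a root. This holds in every dimension and without
nonresonance assumptions. It covers poles of the motivic zeta function
that do not come from divisors on the log canonical model.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f$ be a nonzero regular function on a smooth irreducible
quasi-projective complex variety $X$ of dimension $n$, and suppose that
$D=\Div(f)$ is not empty. Fix a projective log resolution $\mu:Y\to X$
that is an isomorphism over $X\setminus D$. Put
\[
 \mu^*D=\sum_{i\in J}N_iE_i,\qquad K_{Y/X}=\sum_{i\in J}(\nu_i-1)E_i,
 \qquad \Delta=\sum_{i\in J}E_i .
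\]
The number $\nu_i/N_i$ is the \emph{slope} of $E_i$. For $I\subset J$
write $E_I=\bigcap_{i\in I}E_i$ and
$E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$.

Each pole of the motivic zeta function of $f$ is the negative of a
slope. According to the strong monodromy conjecture it should be a root
of the Bernstein--Sato polynomial $b_f(s)$. One therefore wants to know
which slopes give roots. Loeser treated plane curves \cite{Loe88} and,
under nonresonance conditions, nondegenerate polynomials \cite{Loe90}.
Davis and Yang treated hyperplane arrangements \cite{DY}, and Esterov
treated poles of order at least $n-1$ \cite{Est}. For arbitrary $f$,
Budur, Shi and Zuo proved that every boundary divisor of the log
canonical model gives a root \cite[Theorem~1.3]{BSZ}.

The log canonical model contracts the log Calabi--Yau directions of a
log minimal model, and the divisors lost in this way can give poles
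(Remark~\ref{rem:example}). We find roots on these divisors. The result
is simplest when the resolution is itself log minimal.

\begin{theorem}\label{thm:main}
Suppose that $K_Y+\Delta$ is $\mu$-nef. Let $I\subset J$ be nonempty,
and suppose that all $E_i$ with $i\in I$ have the same slope $\alpha$. If
$\chi(E_I^\circ\cap\mu^{-1}(x))\ne0$ for some $x\in D$, then
$b_f(-\alpha)=0$.
\end{theorem}

For $I=\{i\}$ this Euler characteristic is, up to sign, the exponent of
the factor contributed by $E_i$ to A'Campo's formula for the monodromy
zeta function at $x$ \cite{AC}. Thus every factor that is present gives
the root $-\nu_i/N_i$, even if it cancels against other factors. For such
a resolution, a pole of the motivic zeta function satisfies the strong
monodromy conjecture unless all divisors of the corresponding slope are
absent from A'Campo's formula at every point.

\subsection{Critical points over the log canonical model}
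Now let $f$ be arbitrary. Let $\pi:S\to X$ be the log canonical
modification of $(X,D_{\rm red})$, which exists by \cite{OX}, and put
$B_S=(\pi^*D)_{\rm red}$. The pair $(S,B_S)$ is log canonical,
$K_S+B_S$ is $\pi$-ample, and $\pi$ is an isomorphism off $D$. Suppose
that $\mu$ factors through a morphism $p:Y\to S$, and write
\begin{equation}\label{eq:discrepancy}
 K_Y+\Delta=p^*(K_S+B_S)+\sum_{i\in J}a_iE_i,\qquad a_i\ge0 .
\end{equation}
The $E_i$ with $a_i=0$ are those that occur on log minimal models. They
are the \emph{dlt valuations} of \cite{BBNV}.

\begin{theorem}[Roots from Euler characteristics]\label{thm:euler}
Let $I\subset J$ be nonempty, with $a_i=0$ and $\nu_i/N_i=\alpha$ for all
$i\in I$. Let $w\in S$ be a closed point with
$\chi(E_I^\circ\cap p^{-1}(w))\ne0$. Assume that no $E_j$ meeting
$E_I\cap p^{-1}(w)$ satisfies
\begin{equation}\label{eq:excluded}
 \nu_j-\alpha N_j=a_j\ge1 .
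\end{equation}
Then $b_f(-\alpha)=0$.
\end{theorem}

The exclusion of \eqref{eq:excluded} is needed to rule out Euler
characteristics created by superfluous blowups
(Remark~\ref{rem:necessary}).

Both theorems follow from a criterion that is checked at a single point.
Let $E=E_0$ have $a_0=0$ and numerical data $(N,\nu)$, and put
$B=(\Delta-E)|_E$. Take a closed point $y\in E$. Choose a volume form
$\omega$ near $\mu(y)$, an integer $m>0$ with $m(K_S+B_S)$ Cartier, and a
generator $g\,\omega^{\otimes m}$ of $\OO_S(m(K_S+B_S))$ at $p(y)$. Near
$y$, equation \eqref{eq:discrepancy} says that
\begin{equation}\label{eq:divg}
 \Div_Y(g)=-m\sum_i(\nu_i-a_i)E_i .
\end{equation}
Hence $g^Nf^{m\nu}$ has order zero along $E$, and
\[
 \theta_E=\frac1{mN}\,d\log\bigl((g^Nf^{m\nu})|_E\bigr)
\]
is a section of $\Omega_E^1(\log B)$ near $y$. We call $y$ a
\emph{critical point of $E$} if $\theta_E(y)$ lies in the image of the
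pullback map $T^*_{p(y)}S\to\Omega_E^1(\log B)|_y$. Other choices change
$\theta_E$ by a multiple of the logarithmic derivative of a unit on $S$,
so they give the same notion.

\begin{theorem}[Roots from critical points]\label{thm:critical}
Suppose that $E$ has a critical point $y$ such that $a_i<1$ for every
$E_i$ through $y$. Then $b_f(-\nu/N)=0$.
\end{theorem}

The critical point may be degenerate or nonisolated, and it may lie on
$B$. If $E$ is not contracted by $p$, its general point is critical. This
recovers the roots of $b_f$ found in \cite[Theorem~1.3]{BSZ}.

For homogeneous polynomials there is a version that does not mention
$S$. Put
$\omega_\PP=\sum_i(-1)^{i-1}x_i\,dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_n$.

\begin{theorem}[The root $-n/d$]\label{thm:homogeneous}
Let $f\in\C[x_1,\ldots,x_n]$ be homogeneous of degree $d>0$, with
$n\ge2$, and put $U=\PP^{n-1}\setminus\{f=0\}$. Let
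$g\,\omega_\PP^{\otimes m}$ be a pluricanonical form on $U$ with
logarithmic poles on a simple normal crossings compactification. If the
function $g^df^{mn}:U\to\C$ has a critical point with nonzero critical
value, then $b_f(-n/d)=0$.
\end{theorem}

We do not prove the strong monodromy conjecture, even under the
hypothesis of Theorem~\ref{thm:main}. Remark~\ref{rem:limits} says what is
missing.

\medskip
\noindent\textbf{Overview.}
As in \cite{Loe88,BSZ}, the root comes from the residue of
$f^{-\nu/N}\omega$ along $E$. Two things must be shown: the residue is
not exact, and a Bernstein identity would make it exact if $-\nu/N$ were
not a root. In \cite{BSZ} both steps use an ample divisor with
prescribed signs, obtained from the fact that $E$ is a divisor on $S$. We
replace that divisor by a log pluricanonical form.

A root of this form has unitary local coefficients, so Hodge theory
applies to it. The residue differs from it by a factor $u^c$, where $u$
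is a unit on an open subset of $E$. In Section~\ref{sec:strict} we treat
the exponent as a variable $t$. Saito's strictness theorem describes the
twisted de Rham complex to every order at $t=0$.
Lemma~\ref{lem:nonexact} deduces from this that a critical point of $u$
prevents exactness at \emph{every} value of $t$. In
Section~\ref{sec:roots} the same strictness theorem shows that a
logarithmic complex on $Y$ has no $\C[s]$-torsion in degree $n$. The
Bernstein identity therefore holds in that complex, and we can take its
residue. Section~\ref{sec:models} deduces the four theorems.

Several of these ideas have precedents. Popa and Schnell detect zeros of
one-forms through graded direct images of Hodge modules \cite{PS}. The
comparison of twisted de Rham complexes with Koszul complexes goes back
to Barannikov and Kontsevich; see \cite{Sab}. The vanishing used in
Lemma~\ref{lem:injective} is a local vanishing theorem of the kind
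studied in \cite{MP}. Varying several exponents in order to obtain roots
for one function is in the spirit of \cite{DY}.

\section{Twisted logarithmic complexes}\label{sec:strict}

In this section $Z$ is a smooth variety of dimension $e$, and $B$ is a
reduced simple normal crossings divisor with complement
$j:Z^\circ\hookrightarrow Z$. We are given a projective morphism
$\varphi:Z\to V$, where $V$ is smooth and affine with \'etale coordinates
$x_1,\ldots,x_r$. All sheaves are algebraic.

Let $\LL$ be a line bundle on $Z$ with an integrable connection $\nabla$
that has logarithmic poles along $B$. For commuting variables
$\xi=(\xi_1,\ldots,\xi_r)$ put
\[
 C(\LL,\nabla)=\Bigl(\Omega_Z^\bullet(\log B)\otimes\LL[\xi],\
        \nabla+\sum_k\xi_k\,\varphi^*dx_k\wedge\Bigr).
\]
If $\xi_k$ is read as $\partial/\partial x_k$, then $\OO_Z[\xi]$ is the
transfer module $\varphi^*\Dscr_V$. So, up to shift, the hypercohomology
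of this complex on $Z^\circ$ gives the global sections of the
$\Dscr$-module direct image of $(\LL,\nabla)|_{Z^\circ}$ to $V$. We first
record the usual logarithmic comparison \cite{Del} in this setting. It
will be used over $\C$ and over $\C(s)$.

\begin{lemma}\label{lem:comparison}
If no residue of $\nabla$ is a positive integer, then
$\HH^i(Z,C(\LL,\nabla))\to\HH^i(Z^\circ,C(\LL,\nabla))$ is an isomorphism
for every $i$.
\end{lemma}

\begin{proof}
The morphism $j$ is affine, and $j_*j^*C(\LL,\nabla)$ is the union of the
complexes $C(\LL(G),\nabla)$ over the effective divisors $G$ supported on
$B$. It suffices to show that
$C(\LL(G+B_1),\nabla)/C(\LL(G),\nabla)$ is acyclic for each component
$B_1$ of $B$. Take crossing coordinates with $B_1=\{z=0\}$, and let
$\iota$ be contraction with $z\partial_z$. The functions
$z\partial_z(x_k\circ\varphi)$ vanish on $B_1$. By Cartan's formula, the
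anticommutator of $\iota$ with the differential therefore acts on the
quotient as the residue of $\LL(G+B_1)$ along $B_1$. This is the residue
of $\LL$ minus a positive integer, so it is nonzero.
\end{proof}

For the rest of the section, assume that $\nabla$ has finite monodromy
and that its residues lie in $[0,1)$. Let $u$ be a unit on $Z^\circ$, and
let $t$ be one more variable. Define
\begin{equation}\label{eq:K}
 K=\Bigl(\Omega_Z^\bullet(\log B)\otimes\LL[t,\xi],\
   \nabla+t\,d\log u\wedge+\sum_k\xi_k\,\varphi^*dx_k\wedge\Bigr).
\end{equation}
Let $F_qK^a$ consist of the polynomials of total degree at most $q+a-e$
in $(t,\xi)$. This is an exhaustive increasing filtration by
subcomplexes, with $F_{-1}K=0$. The graded complex $\gr K$ is
$\OO_Z[t,\xi]$-linear, and its differential is the wedge product with
\begin{equation}\label{eq:symbol}
 t\,d\log u+\sum_k\xi_k\,\varphi^*dx_k .
\end{equation}
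Give $K_\ell=K/t^\ell K$ the quotient filtration. Write
$H^i=\HH^i(Z,K)$, and let $F_qH^i$ be the image of $\HH^i(Z,F_qK)$.

We call a filtered complex $K'$ \emph{strict} if all the maps
$\HH^i(Z,F_qK')\to\HH^i(Z,K')$ are injective. In that case
$\HH^i(Z,\gr K')=\gr\HH^i(Z,K')$.

\begin{lemma}[Strictness]\label{lem:strict}
The complexes $K$ and $K_\ell$, for $\ell\ge1$, are strict. Moreover,
\begin{equation}\label{eq:strict-t}
 F_qH^i\cap t^\ell H^i=t^\ell F_{q-\ell}H^i
 \qquad\text{for all }i,q\text{ and all }\ell\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
We use the following results of Saito. Let $\mathbb V$ be an admissible
variation of mixed Hodge structure on $Z^\circ$. Let $\mathcal V$ be its
Deligne extension with residue eigenvalues in $[0,1)$, with the extended
Hodge filtration. Then $\mathbb V$ is a mixed Hodge module
\cite[Theorem~3.27]{Sai}, and the filtered de Rham complex of its direct
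image under $j$ is represented by
$\Omega_Z^\bullet(\log B)\otimes\mathcal V$
\cite[Proposition~3.11]{Sai}. The filtered direct image of a mixed Hodge
module under a projective morphism is strict \cite[Theorem~2.14]{Sai}.
Since $V$ is affine, these results say that the complex
\begin{equation}\label{eq:saito}
 \Omega_Z^\bullet(\log B)\otimes\mathcal V\otimes\varphi^*\Dscr_V
\end{equation}
is strict in our sense. Its filtration is the tensor product of the Hodge
filtration and the order filtration, shifted by the form degree.

The Kummer variation of $u$ is an admissible extension of $\Q(0)$ by
$\Q(1)$. It has a frame $v_0,v_1$ with $\nabla v_0=d\log u\otimes v_1$
and $\nabla v_1=0$, in which $v_0$ spans the smallest Hodge piece. After
the monomial frame is rescaled by constants, its $(\ell-1)$-st symmetric
power becomes $\OO_{Z^\circ}[t]/(t^\ell)$, with connection
$d+t\,d\log u$ and increasing Hodge filtration given by the degree in
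$t$. The residues on $\OO_Z[t]/(t^\ell)$ are nilpotent.

Since $\LL|_{Z^\circ}$ has finite monodromy, it is a direct summand of
the flat bundle of a rational variation of type $(0,0)$. Let $\mathbb V$
be the tensor product of this variation with the symmetric power above.
Then $\LL[t]/(t^\ell)$ is a filtered direct summand of $\mathcal V$.
Hence $K_\ell$ is a filtered direct summand of \eqref{eq:saito}, and it
is strict.

For $\ell>q$ the map $F_qK\to F_qK_\ell$ is an isomorphism. The composite
$\HH^i(Z,F_qK)\to H^i\to\HH^i(Z,K_\ell)$ is then injective, so $K$ is
strict. Finally, consider the exact sequence
\[
 0\longrightarrow F_{q-\ell}K\xrightarrow{\ t^\ell\ }F_qK
  \longrightarrow F_qK_\ell\longrightarrow0 .
\]
An element of $F_qH^i\cap t^\ell H^i$ maps to zero in $\HH^i(Z,K_\ell)$,
and hence to zero in $\HH^i(Z,F_qK_\ell)$. The long exact sequence gives
\eqref{eq:strict-t}.
\end{proof}

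Call a closed point $y\in Z$ \emph{$\varphi$-critical} if $(d\log u)(y)$
lies in the image of $T^*_{\varphi(y)}V\to\Omega_Z^1(\log B)|_y$.
Equivalently, the form \eqref{eq:symbol} vanishes at $y$ for $t=1$ and
some $\xi\in\C^r$.

\begin{lemma}[Nonvanishing for every exponent]\label{lem:nonexact}
Let $\rho\in H^0(Z,\omega_Z(B)\otimes\LL)$ be nonzero at some
$\varphi$-critical point $y$. Then the class of $\rho$ in
$\HH^e(Z,K/(t-c)K)$ is nonzero for every $c\in\C$.
\end{lemma}

\begin{proof}
The section $\rho$ defines a class $[\rho]\in F_0H^e$. Suppose that its
image modulo $t-c$ is zero. Multiplication by $t-c$ is injective on $K$,
so the long exact sequence gives
\[
 [\rho]=(t-c)v,\qquad v\in F_qH^e\ \text{ for some }q\ge0 .
\]
We have $t^{k+1}v=t^k[\rho]+c\,t^kv$, and $t^k[\rho]\in F_qH^e$ for
$k\le q$. By induction on $k$ it follows that $t^{q+1}v\in F_qH^e$. Now
\eqref{eq:strict-t} gives
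\[
 t^{q+1}v\in t^{q+1}F_{-1}H^e=0 .
\]
Therefore $t^{q+1}[\rho]=0$. By strictness, $t^{q+1}\rho$ has class zero
in $\HH^e(Z,F_{q+1}K)$, and so also in $\HH^e(Z,\gr K)$.

Choose $\xi^0\in\C^r$ such that \eqref{eq:symbol} vanishes at
$(y,1,\xi^0)$. Evaluation of forms of top degree at this point kills the
image of the differential. It is thus a morphism from $\gr K$ to the
skyscraper sheaf $(\omega_Z(B)\otimes\LL)|_y$ placed in degree $e$. It
sends $t^{q+1}\rho$ to $\rho(y)\ne0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:euler}
If $Z$ has no $\varphi$-critical point, then
$\chi(Z^\circ\cap\varphi^{-1}(w))=0$ for every closed point $w\in V$.
\end{lemma}

\begin{proof}
Take $(\LL,\nabla)=(\OO_Z,d)$. Regard $\gr K$ as the Koszul complex of the
section \eqref{eq:symbol} on $Z\times\A^{1+r}$. By homogeneity in
$(t,\xi)$, the hypothesis says that the zeros of this section lie in
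$\{t=0\}$. A power of $t$ therefore kills the cohomology sheaves of
$\gr K$, and some $t^\ell$ kills every $\HH^i(Z,\gr K)=\gr H^i$. By
\eqref{eq:strict-t},
\[
 t^\ell F_qH^i\subset F_{q+\ell-1}H^i\cap t^\ell H^i=t^\ell F_{q-1}H^i .
\]
Descending to $q=-1$ gives $t^\ell H^i=0$. Thus $K/(t-c)K$ has no
hypercohomology when $c\ne0$.

Take $c$ irrational. The residues of $d+c\,d\log u$ are then zero or
irrational, so Lemma~\ref{lem:comparison} applies. It shows that the
direct image of the regular connection
$(\OO_{Z^\circ},d+c\,d\log u)$ to the affine variety $V$ is zero. By the
Riemann--Hilbert correspondence and Verdier duality,
$R(\varphi j)_!\mathbb L=0$ for a rank-one local system $\mathbb L$ on
$Z^\circ$. The stalk of this complex at $w$ is
$R\Gamma_c(Z^\circ\cap\varphi^{-1}(w),\mathbb L)$, whose Euler
characteristic is that of the fiber.
\end{proof}

\section{The residue of a Bernstein identity}\label{sec:roots}

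In this section $X$ is affine with \'etale coordinates $x_1,\ldots,x_n$,
and $\omega=dx_1\wedge\cdots\wedge dx_n$. The resolution $\mu$ need not
dominate $S$. We omit $\mu^*$ from the notation for functions and forms.
Let $E$ be a component of $\Delta$ with numerical data $(N,\nu)$, and put
$\alpha=\nu/N$.

\begin{theorem}[Roots from log pluricanonical forms]\label{thm:form}
Let $\sigma=g\,\omega^{\otimes m}$ be a section of
$\omega_Y(\Delta)^{\otimes m}$ that does not vanish identically on $E$,
and put $u=g^Nf^{m\nu}$. Suppose that a closed point $y\in E$ satisfies
the following conditions.
\begin{enumerate}
\item Near $y$, the zero divisor of $\sigma$ is supported on $\Delta$ and
has coefficients less than $m$.
\item The value of $d\log(u|_E)$ in $\Omega_E^1(\log(\Delta-E)|_E)|_y$ is
the pullback of a covector at $\mu(y)$.
\end{enumerate}
Then $b_f(-\alpha)=0$.
\end{theorem}

The function $g$ is regular on $X\setminus D$. Let
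$X^\circ\subset X\setminus D$ be the affine open set where it does not
vanish. By (1), the union of $\Delta$ and the zeros of $\sigma$ has simple
normal crossings near $y$. Resolve this union by a projective morphism
that is an isomorphism over its simple normal crossings locus
\cite[Theorem~10.45]{Kol}. We keep the letters $Y$, $\mu$, $E$ for the
result, and $\Delta$ for the reduced inverse image of $D$. Nothing has
changed near $y$, and $\sigma$ is still a section of
$\omega_Y(\Delta)^{\otimes m}$. Now $\mu$ is an isomorphism over
$X^\circ$, and
\[
 \Gamma=Y\setminus X^\circ=\sum_iG_i
\]
is a simple normal crossings divisor containing $\Delta$.

Put $e_i=\ord_{G_i}(g)$ and $N_i=\ord_{G_i}(f)$. Let $\nu_i\ge1$ be the
order of $\omega$ along $G_i$ as a section of $\omega_Y(\Gamma)$. If
$G_i\subset\Delta$, then $m\nu_i+e_i\ge0$ is the order of $\sigma$ along
$G_i$. Otherwise $N_i=0$ and $e_i\ge0$. Define
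\begin{equation}\label{eq:lattice}
 \LL=\OO_Y\Bigl(\sum_i\lfloor e_i/m\rfloor G_i\Bigr),\qquad
 \nabla=d+\tfrac1m\,d\log g .
\end{equation}
This connection has finite monodromy, and its residues are
$e_i/m-\lfloor e_i/m\rfloor\in[0,1)$. As a rational section of
$\omega_Y(\Gamma)\otimes\LL$, the form $\omega$ has order
$\lfloor(m\nu_i+e_i)/m\rfloor$ along $G_i$. By (1) we conclude that
\begin{equation}\label{eq:unit}
 \omega\in H^0(Y,\omega_Y(\Gamma)\otimes\LL),\qquad \omega(y)\ne0 .
\end{equation}

We use the same line bundle with a second connection. Set
\[
 P=\Bigl(\Omega_Y^\bullet(\log\Gamma)\otimes\LL[s,\xi],\
    d+s\,d\log f\wedge+\sum_k\xi_k\,dx_k\wedge\Bigr).
\]

\begin{lemma}\label{lem:injective}
The restriction map $\HH^n(Y,P)\to\HH^n(X^\circ,P)$ is injective.
\end{lemma}

\begin{proof}
\emph{The kernel is torsion.}
The residue of $d+s\,d\log f$ on $\LL$ along $G_i$ is
$sN_i-\lfloor e_i/m\rfloor$. It is nonconstant if $G_i\subset\Delta$, and
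it is a nonpositive integer otherwise. By Lemma~\ref{lem:comparison}, the
restriction map becomes an isomorphism over $\C(s)$. It remains to show
that $\HH^n(Y,P)$ has no $\C[s]$-torsion.

\emph{A graded vanishing statement.}
Let $C=C(\LL,\nabla)$ be the complex of Section~\ref{sec:strict} for
$\mu:Y\to X$ and the connection \eqref{eq:lattice}. It is the complex
$K_1$ of that section, so it is strict. On $X^\circ$, the graded complex
$\gr C$ is the Koszul complex of $\xi_1,\ldots,\xi_n$. As $X^\circ$ is
affine, $\HH^{n-1}(X^\circ,C)=0$. Lemmas~\ref{lem:comparison}
and~\ref{lem:strict} now give
\begin{equation}\label{eq:local-vanishing}
 \HH^{n-1}(Y,\gr C)=0 .
\end{equation}

\emph{Absence of torsion.}
Let $F_qP^a$ consist of the polynomials of total degree at most $q+a-n$
in $(s,\xi)$. The connection $\nabla$ does not appear in the differential
of $\gr C$. There are therefore exact sequences of complexes
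\[
 0\longrightarrow\gr_{q-1}P\xrightarrow{\ s\ }\gr_qP
  \longrightarrow\gr_qC\longrightarrow0 .
\]
By \eqref{eq:local-vanishing}, multiplication by $s$ is surjective on
$\HH^{n-1}(Y,\gr P)$ and injective on $\HH^n(Y,\gr P)$. The grading is
bounded below, so $\HH^{n-1}(Y,\gr P)=0$. Hence the groups
$\HH^n(Y,F_qP)$ inject into $\HH^n(Y,P)$. They form an exhaustive
filtration whose associated graded module embeds in $\HH^n(Y,\gr P)$.

Let $v\in\HH^n(Y,P)$ be nonzero, with leading term $\bar v$, and let
$\beta\in\C[s]$ be monic of degree $k$. Then $\beta v$ has leading term
$s^k\bar v\ne0$. Thus $\beta v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
\emph{The Bernstein identity on $Y$.}
Since $X$ is affine, there is a global Bernstein operator. Moving its
coefficients to the right, write
\[
 b_f(s)f^s=\sum_\gamma(-\partial_x)^\gamma\bigl(h_\gamma f^{s+1}\bigr),
 \qquad h_\gamma\in\OO_X(X)[s].
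\]
By \eqref{eq:unit},
\[
 \zeta=b_f(s)\,\omega-\sum_\gamma h_\gamma f\,\omega\,\xi^\gamma
\]
is a global section of $P^n$. Consider the map
\[
 \Phi:P^n(X^\circ)\longrightarrow\OO_X(X^\circ)[s]f^s,\qquad
 h\,\omega\,\xi^\gamma\longmapsto(-\partial_x)^\gamma(hf^s).
\]
The boundaries in $P^n(X^\circ)$ are spanned by the elements
$(\partial_kh+sh\,\partial_kf/f+h\xi_k)\,\omega\,\xi^\gamma$, and $\Phi$
kills these. Modulo boundaries every element has the form $h\omega$, and
$\Phi(h\omega)=hf^s$. So the kernel of $\Phi$ consists exactly of the
boundaries. Since $\Phi(\zeta)=0$, Lemma~\ref{lem:injective} gives
\begin{equation}\label{eq:zeta-zero}
 [\zeta]=0\quad\text{in }\HH^n(Y,P).
\end{equation}

\emph{The residue along $E$.}
Put $B=(\Gamma-E)|_E$. We have $\ord_E(g)=-m\nu$. Hence $\nabla$ has
residue zero along $E$, and it restricts to a logarithmic connection on
$\LL|_E$. This restriction has finite monodromy and residues in $[0,1)$.
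Also $\ord_E(u)=0$, so $u$ restricts to a unit on $E\setminus B$. Let $K$
be the complex \eqref{eq:K} for these data and the projective morphism
$\varphi=\mu|_E$. With $c=-1/(mN)$ we have
\[
 d-\alpha\,d\log f=\nabla+c\,d\log u .
\]
This connection on $\LL$ has no pole along $E$. Setting $s=-\alpha$ and
taking the Poincar\'e residue therefore defines a morphism of complexes
\[
 P^\bullet\longrightarrow\bigl(K/(t-c)K\bigr)^{\bullet-1}.
\]
It sends $\omega$ to a section $\rho$ of $\omega_E(B)\otimes\LL|_E$, and
$\rho(y)\ne0$ by \eqref{eq:unit}. It sends each term
$h_\gamma f\omega\,\xi^\gamma$ to zero, because $f$ vanishes on $E$. So
\eqref{eq:zeta-zero} becomes
\[
 b_f(-\alpha)\,[\rho]=0\quad\text{in }\HH^{n-1}(E,K/(t-c)K).
\]
Condition (2) says that $y$ is $\varphi$-critical. By
Lemma~\ref{lem:nonexact}, $[\rho]\ne0$. Hence $b_f(-\alpha)=0$.
\end{proof}

\section{Critical points on log minimal models}\label{sec:models}

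The Bernstein--Sato polynomial of the restriction of $f$ to an open
subset divides $b_f$. In each proof below we may therefore replace $X$ by
an affine neighborhood of the relevant point with \'etale coordinates,
and take $\omega$ as in Section~\ref{sec:roots}.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Put $w=p(y)$ and $M=\OO_S(m(K_S+B_S))$. Let $\sigma_0$ be the local
generator of $M$ used to define $\theta_E$. Since $y$ is critical, there
is $h\in\mathfrak m_w$ with $\theta_E(y)=(p^*dh)(y)$. The variety $S$ is
projective over the affine variety $X$, and $M$ is ample. For large $k$,
Serre vanishing therefore gives a global section $\sigma$ of
$M^{\otimes k}$ with
\[
 \sigma\equiv(1-kmh)\,\sigma_0^{\otimes k}\pmod{\mathfrak m_w^2}.
\]
By \eqref{eq:discrepancy}, $\sigma$ pulls back to a section of
$\omega_Y(\Delta)^{\otimes km}$. Its zero divisor near $y$ is
$km\sum_ia_iE_i$. This has coefficient zero on $E$ and coefficients less
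than $km$ on the other components through $y$. The form $\theta_E$
computed from $\sigma$ has the value $\theta_E(y)-(p^*dh)(y)=0$ at $y$.
Thus Theorem~\ref{thm:form} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Choose an affine neighborhood $S'$ of $w$ on which $\OO_S(m(K_S+B_S))$
has a generator $g\,\omega^{\otimes m}$. Since $p$ is proper, we may
shrink $S'$ so that no $E_j$ satisfying \eqref{eq:excluded} meets
$E_I\cap p^{-1}(S')$. Let $Z$ be a connected component of
$E_I\cap p^{-1}(S')$ with $\chi(Z\cap E_I^\circ\cap p^{-1}(w))\ne0$, and
put $B_Z=\sum_{j\notin I}E_j|_Z$. A closed embedding $S'\subset\A^r$
gives a projective morphism $\varphi:Z\to\A^r$.

Let $E$ be one of the $E_i$ with $i\in I$, and let $(N,\nu)$ be its
numerical data. Put $u=g^Nf^{m\nu}$. By \eqref{eq:divg}, on $p^{-1}(S')$
we have
\begin{equation}\label{eq:divu}
 \Div(u)=-mN\sum_j(\nu_j-\alpha N_j-a_j)E_j .
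\end{equation}
The coefficients with $j\in I$ are zero, so $u$ restricts to a unit on
$Z\setminus B_Z$. By Lemma~\ref{lem:euler} there is a $\varphi$-critical
point $y\in Z$. Choose a function $h$ on $S'$ such that
$d\log u-p^*dh$ vanishes in $\Omega_Z^1(\log B_Z)|_y$.

This form has no poles along the $E_i$ with $i\in I$. If $z_i$ is a local
equation of such an $E_i$, then $dz_i=z_i\,d\log z_i$ vanishes at $y$ as
a logarithmic form. Hence $d\log u-p^*dh$ also vanishes in
$\Omega_E^1(\log B)|_y$, and $y$ is a critical point of $E$.

The residues of $d\log u$ along the components $E_j$ through $y$ must
vanish. By \eqref{eq:divu}, each of these components satisfies
$\nu_j-\alpha N_j=a_j$. By the choice of $S'$ it then has $a_j<1$.
Theorem~\ref{thm:critical} gives $b_f(-\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first recall why $Y$ maps crepantly to $S$. Take a log resolution $W$
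of $f$ that is an isomorphism off $D$ and has morphisms $q:W\to Y$ and
$q':W\to S$. Let $\Delta_W$ be the reduced inverse image of $D$. Both
pairs are log canonical, so
\[
 K_W+\Delta_W=q^*(K_Y+\Delta)+A=q'^*(K_S+B_S)+A',
\]
where $A$ is effective and $q$-exceptional, and $A'$ is effective and
$q'$-exceptional. The divisor $A-A'$ is $q$-nef, and $A'-A$ is $q'$-nef.
The negativity lemma \cite[Lemma~3.39]{KM}, applied to $q$ and to $q'$,
gives $A=A'$. Since $K_S+B_S$ is ample over $X$, every curve contracted
by $q$ is contracted by $q'$. So $q'$ factors through a morphism
$p:Y\to S$, and all the $a_i$ in \eqref{eq:discrepancy} are zero.

In particular no component satisfies \eqref{eq:excluded}. Suppose that
all fibers of the map $E_I^\circ\cap\mu^{-1}(x)\to\pi^{-1}(x)$ had Euler
characteristic zero. Stratifying the target, we would get
$\chi(E_I^\circ\cap\mu^{-1}(x))=0$. Hence Theorem~\ref{thm:euler} applies
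at some $w\in\pi^{-1}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Let $E\to\PP^{n-1}$ be a projective log resolution of $\{f=0\}$ that is
an isomorphism over $U$. Let $Y$ be the total space of the pullback of
$\OO(-1)$ to $E$. Then $Y\to\A^n$ is a log resolution of $f$, and the
zero section $E$ has $(N,\nu)=(d,n)$.

The function $g$ is homogeneous of degree $-mn$. Locally write $x=z\,v$,
where $v$ is a frame of the line bundle and $z$ is the fiber coordinate.
Then $\omega=z^n\,d\log z\wedge v^*\omega_\PP$, so
\[
 g\,\omega^{\otimes m}
 =g(v)\,\bigl(d\log z\wedge v^*\omega_\PP\bigr)^{\otimes m}.
\]
By hypothesis this is a section of $\omega_Y(\Delta)^{\otimes m}$. Let
$y\in U\subset E$ be the given critical point. The section is nonzero at
$y$, and $d\log(g^df^{mn})$ vanishes there. Apply Theorem~\ref{thm:form}.
\end{proof}

Taking $m=1$ and $g=1/f_{\rm red}$ gives the anticanonical case, with no
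further condition on the singularities.

\begin{corollary}\label{cor:anticanonical}
Let $f_1\cdots f_k$ be a reduced homogeneous polynomial of degree $n\ge2$
that defines a log canonical divisor in $\PP^{n-1}$, with complement $U$.
Let $f=\prod_if_i^{c_i}$, with all $c_i\ge1$, have degree $d$. If
$\prod_if_i^{\,nc_i-d}$ has a critical point on $U$, then
$b_f(-n/d)=0$.\qed
\end{corollary}

\begin{remark}[Poles not seen on the log canonical model]\label{rem:example}
Let $h$ be homogeneous of degree $n-1$ with $x_1h$ log canonical. Suppose
that $h(1,x_2,\ldots,x_n)$ has a nonzero critical value. For $f=x_1^ah^b$,
Corollary~\ref{cor:anticanonical} gives the root $-n/d$, where
$d=a+(n-1)b$. Here $S=\A^n$, so the divisors on the log canonical model
have only the slopes $1/a$ and $1/b$. Both differ from $n/d$ when
$a\ne b$.

The root can be a pole. Already for $n=3$ and $h=x_1^2+x_2x_3$, the
topological zeta function \cite{DL} at the origin is
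\[
 \frac1{3+ds}\Bigl(1+\frac2{(1+as)(1+bs)}\Bigr).
\]
If $a\ne b$, the second factor takes the nonzero value $1-d^2/(a-b)^2$ at
$s=-3/d$. So $-3/d$ is a topological pole, and hence a motivic pole.
\end{remark}

\begin{remark}\label{rem:necessary}
For $f=xy^2$ the roots of $b_f$ are $-1$ and $-1/2$. The blowup of the
origin is a log minimal resolution, and its exceptional curve $E$ has
slope $2/3$ and $E^\circ\simeq\C^*$. So a dlt valuation need not give a
root. Blowing up a general point of $E$ makes $\chi(E^\circ)=-1$. The new
component satisfies \eqref{eq:excluded}, so that exclusion cannot be
dropped from Theorem~\ref{thm:euler}.
\end{remark}

\begin{remark}[What remains]\label{rem:limits}
Suppose that $K_Y+\Delta$ is $\mu$-nef and $b_f(-\alpha)\ne0$. By
Theorem~\ref{thm:critical}, no component of slope $\alpha$ has a critical
point. To obtain the strong monodromy conjecture for such $f$, one would
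have to deduce that $-\alpha$ is not a pole. Theorem~\ref{thm:main} kills
the terms of the topological zeta function that involve only the slope
$\alpha$. We have not shown that the terms which also involve other slopes
cancel.

For general $f$ there are, in addition, poles from components with
$a_i>0$. Every log pluricanonical form vanishes along such a component,
so Theorem~\ref{thm:form} does not apply to it.
\end{remark}

\begin{thebibliography}{BBNV}

\bibitem[AC]{AC} N. A'Campo, La fonction z\^eta d'une monodromie,
\emph{Comment. Math. Helv.} 50 (1975), 233--248.

\bibitem[BBNV]{BBNV} T. Biesbrouck, N. Budur, J. Nicaise, W. Veys,
Birational zeta functions, arXiv:2509.03352.

\bibitem[BSZ]{BSZ} N. Budur, Q. Shi, H. Zuo, The monodromy conjecture for
remarkable poles, arXiv:2611.30999.

\bibitem[DY]{DY} D. Davis, R. Yang, Multivariate $V$-filtrations and the
Strong Monodromy Conjecture for hyperplane arrangements,
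arXiv:2605.25314.

\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a
points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer,
1970.

\bibitem[DL]{DL} J. Denef, F. Loeser, Caract\'eristiques
d'Euler--Poincar\'e, fonctions z\^eta locales et modifications
analytiques, \emph{J. Amer. Math. Soc.} 5 (1992), 705--720.

\bibitem[Est]{Est} A. Esterov, The monodromy conjecture for high order
poles, and norms of residue antiderivatives, arXiv:2610.22111.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ.
Press, 1998.

\bibitem[Loe88]{Loe88} F. Loeser, Fonctions d'Igusa $p$-adiques et
polyn\^omes de Bernstein, \emph{Amer. J. Math.} 110 (1988), 1--21.

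\bibitem[Loe90]{Loe90} F. Loeser, Fonctions d'Igusa $p$-adiques,
polyn\^omes de Bernstein, et poly\`edres de Newton, \emph{J. Reine Angew.
Math.} 412 (1990), 75--96.

\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, Hodge ideals for
$\Q$-divisors: birational approach, \emph{J. \'Ec. polytech. Math.} 6
(2019), 283--328.

\bibitem[OX]{OX} Y. Odaka, C. Xu, Log-canonical models of singular pairs
and its applications, \emph{Math. Res. Lett.} 19 (2012), 325--334.

\bibitem[PS]{PS} M. Popa, C. Schnell, Kodaira dimension and zeros of
holomorphic one-forms, \emph{Ann. of Math.} 179 (2014), 1109--1120.

\bibitem[Sab]{Sab} C. Sabbah, On a twisted de Rham complex, \emph{Tohoku
Math. J.} 51 (1999), 125--140.

\bibitem[Sai]{Sai} M. Saito, Mixed Hodge modules, \emph{Publ. Res. Inst.
Math. Sci.} 26 (1990), 221--333.

\end{thebibliography}
\end{document}
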